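\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbf{KK}^{\mathrm{an}}}
\newcommand{\kk}{\mathbf{kk}}
\newcommand{\K}{\mathbf K}
\newcommand{\Ban}{\mathbf{BanAlg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
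\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Dualisability of bivariant $K$-theory]{Dualisability of bivariant $K$-theory for local Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the universal functor on Banach algebras, and on local Banach bornological algebras, that is homotopy invariant, matrix stable, excisive for semi-split extensions and compatible with completed inductive limits. We prove that its target $\KK$ is a dualisable stable $\infty$-category, and we compute its morphisms from the $K$-theory of explicit Paschke duals. We then show that every nuclear local Banach algebra, and every Banach algebra of subexponential growth, is a nuclear object of $\KK$. For these algebras, $K$-theory with coefficients detects equivalences and represents all homology theories, and the Universal Coefficient Theorem is equivalent to the K\"unneth formula. In particular, all commutative local Banach algebras lie in the bootstrap class.
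\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article studies finiteness properties of bivariant $K$-theory beyond $C^*$-algebras. Building on \cite{CMR}, Datta and Mukherjee \cite{DM} construct presentable stable $\infty$-categories $\mathbf{KK}^{\mathrm{born}}$ and $\mathbf{KK}^{\mathrm{nuc}}$ of bornological algebras, taking $E$-theory and localising motives as their models. Both models have a strong finiteness property. Bunke and D\"unzinger \cite{BD} proved that $E$-theory is \emph{dualisable}, and Efimov \cite{Ef2} proved that the category of localising motives is even rigid; see \cite{MN} for a survey. To our knowledge, no such result was available for Banach or bornological algebras. The morphisms computed in \cite{DM} are those out of the localising subcategory generated by $\C$. The proof for $E$-theory rests on asymptotic morphisms, and hence on quasi-central approximate units, which ideals in Banach algebras do not have.

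We work with the Banach algebra version of the axioms of \cite{DM}. Let $j\colon\Ban\to\KK$ be the universal functor to a presentable stable $\infty$-category that is homotopy invariant, matrix stable, exact on semi-split extensions, and preserves completed inductive limits. It extends to all local Banach bornological algebras. The category $\KK$ is symmetric monoidal for the projective tensor product, and its unit corepresents topological $K$-theory. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:dual}]\label{main1}
The $\infty$-category $\KK$ is dualisable.
\end{theorem}

No approximation property or Universal Coefficient Theorem is assumed. The proof also computes the morphisms of $\KK$.

\begin{theorem}[Corollary \ref{cor:milnor}]\label{main2}
For every separable Banach algebra $A$ there are algebras of operators $D_n$ and, for all Banach algebras $B$, natural exact sequences
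\[
0\to{\varprojlim}^1K_{*+1}(D_n\ang B)\to\KK_*(A,B)\to\varprojlim K_*(D_n\ang B)\to0 .
\]
Here $D_n\ang B$ is an explicit completion of $D_n\otimes B$.
\end{theorem}

We briefly sketch the argument. As in shape theory \cite{Bla}, a Banach algebra is a limit of \emph{soft} algebras $X$, given by finitely many generators $x_i$ and finitely many norm inequalities. The algebra $X$ acts on its unitalisation by left multiplication. The operators $R_i$ that delete a final letter $x_i$ commute with this action up to finite rank. To a homomorphism $f\colon X\to Y$ we attach the element
\[
v_f=1-\sum_iR_i\otimes f(x_i).
\]
If $v_f$ is invertible, then its $K_1$-class is Paschke dual to $f$, and this forces $j(f)$ to be a compact morphism. After a slight change of radii, $v_f$ is invertible as soon as $f$ is a norm limit of finite rank maps. Such approximations need not exist in a general Banach algebra. We show that they always exist after one suspension, by expanding polynomial loops in a conformal coordinate.

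When the approximations converge fast, $v_f$ is invertible in the projective tensor product, and $j(f)$ is trace-class. This relates nuclearity in the sense of Grothendieck to nuclearity in the sense of tensor categories, an analogy that guides \cite{DM}. Call an object \emph{nuclear} if it lies in the localising subcategory generated by sequential colimits of trace-class morphisms.

\begin{theorem}[Theorem \ref{thm:nuc}]\label{main3}
Let $A$ be a nuclear local Banach algebra, or a Banach algebra with a dense subalgebra of subexponential growth. Then $j(A)$ is a nuclear object of $\KK$.
\end{theorem}

\begin{theorem}[Section \ref{sec:app}]\label{main4}
For the algebras in Theorem \ref{main3}, the following hold.
\begin{enumerate}
\item Equivalences are detected by $K$-theory with coefficients in Banach algebras.
\item The Universal Coefficient Theorem is equivalent to the K\"unneth formula.
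\item Every homology theory is $K$-theory with coefficients in an object of $\KK$.
\end{enumerate}
Moreover, every commutative local Banach algebra lies in the localising subcategory generated by $\C$.
\end{theorem}

The last assertion is proved in \cite{DM} for $C_c^\infty(M)$, in the categories considered there. Part (3) is the analogue of a consequence of Efimov's theorem, and Theorem \ref{main2} is the analogue of Carri\'on's Milnor sequence for $E$-theory \cite{Car}.

Bivariant theories for Banach algebras were introduced by Lafforgue \cite{Laf} and Paravicini \cite{Par}, and Puschnigg \cite{Pus} used approximation by almost multiplicative maps in local cyclic homology. Our duals are modelled on those of Paschke \cite{Pas}, and $v_f$ on the Fock space duality class of Kaminker and Putnam \cite{KP}. The relation \eqref{eq:heis} below is that of Voiculescu's dual systems \cite{Voi1}. The use of a suspension to gain finite-dimensional approximations has precedents in \cite{Voi2} and in the filtrations by word length in \cite{Ef2}.

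Our results concern $\KK$, whose continuity axiom is stronger than the one in \cite{DM}. The stronger axiom holds in $E$-theory and for all the functors $K_*(D_n\ang-)$. We prove nothing about $\mathbf{KK}^{\mathrm{born}}$ itself, or about algebras that are not locally multiplicative, and we do not decide whether $\KK$ is rigid.

\section{Background on local Banach algebras and dualisable categories}

\subsection{Banach algebras}
All algebras are complex, need not be unital, and have cardinality at most that of the continuum. Let $\Ban$ be the essentially small category of Banach algebras and bounded homomorphisms. We write $\hot$ for the completed projective tensor product, $B^+$ for the unitalisation with the $\ell^1$-norm, and $\Omega B=C_0((0,1),B)$. An extension is \emph{semi-split} if it has a bounded linear section.

Consider a directed system of Banach algebras with contractive structure maps, indexed by a set of cardinality at most that of the continuum. Its \emph{completed colimit} is the Hausdorff completion of the algebraic colimit for the limit of the norms. In a unital system, an element that becomes invertible in the completed colimit becomes invertible at some stage, because approximate left and right inverses can be lifted.

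For a bounded linear map $f$, let $a_n(f)$ be its distance from the maps of rank at most $n$. We call $f$ \emph{approximable} if $a_n(f)\to0$. For a bounded subset $T$ of a Banach space, the \emph{width} $d_n(T)$ is the infimum of $\sup_{t\in T}\operatorname{dist}(t,V)$ over subspaces $V$ of dimension at most $n$. Such a $V$ is the range of a projection of norm at most $n$. So if $T$ is the image of the unit ball under $f$, then
\begin{equation}\label{eq:width}
a_n(f)\le(n+1)\,d_n(T).
\end{equation}

A \emph{local Banach algebra} is a complete bornological algebra $A$ in which each bounded set is absorbed by a complete bounded disk that is closed under multiplication. Thus $A$ is a directed union of Banach algebras $A_i$ with bounded inclusions. It is \emph{nuclear} if for each $i$ some inclusion $A_i\to A_m$ is a nuclear operator. We give a Banach algebra its norm-bounded sets.

\subsection{Compact and trace-class morphisms}
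Let $\mathcal C$ be a presentable stable $\infty$-category. We write $\map$ for its mapping spectra and $[-,-]=\pi_0\map$. A morphism $X\to Y$ is \emph{compact} if, for every map from $Y$ to a filtered colimit $\colim Z_\beta$, the composite $X\to\colim Z_\beta$ factors through some $Z_\beta$. We use the following criterion \cite{Ef1}: \emph{$\mathcal C$ is dualisable if and only if it is generated under colimits by sequential colimits of compact morphisms.}

If $\mathcal C$ is presentably symmetric monoidal, then $f\colon X\to Y$ is \emph{trace-class} \cite{CS} if $f=(\varepsilon\otimes1)(1\otimes\delta)$ for some object $Z$ and morphisms $\varepsilon\colon X\otimes Z\to\mathbf 1$ and $\delta\colon\mathbf 1\to Z\otimes Y$. Both classes of morphisms are two-sided ideals.

\begin{lemma}\label{lem:seq}
Let $\mathcal J$ be a two-sided ideal of morphisms, and let $(Z_\beta)$ be a directed system such that for each $\beta$ some map $Z_\beta\to Z_{\beta'}$ lies in $\mathcal J$. Then $\colim Z_\beta$ is a filtered colimit of sequential colimits of morphisms in $\mathcal J$.
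\end{lemma}

\begin{proof}
Fix a choice $\beta\mapsto\beta'$. The countable directed subsets closed under it form a directed family that covers the index set. Each of them has a cofinal sequence whose transition maps lie in $\mathcal J$.
\end{proof}

\section{Bivariant $K$-theory for local Banach algebras}

\begin{definition}
A \emph{homology theory} is a functor from $\Ban$ to a presentable stable $\infty$-category which
\begin{enumerate}
\item[(H)] inverts homotopy equivalences;
\item[(S)] inverts the corner embeddings $B\to M_n(B)$;
\item[(E)] sends $0$ to $0$ and semi-split extensions to fibre sequences;
\item[(C)] sends completed colimits to colimits.
\end{enumerate}
\end{definition}

Let $\KK$ be the Bousfield localisation of the presheaves of spectra on $\Ban$ that enforces these four conditions, and let $j\colon\Ban\to\KK$ be the canonical functor. By construction, restriction along $j$ is an equivalence from colimit-preserving functors on $\KK$ to homology theories, and the objects $j(B)$ generate $\KK$ as a localising subcategory. The functors $D\hot-$ preserve homotopies, matrix algebras, semi-split extensions and completed colimits. So the localisation is compatible with Day convolution \cite[Proposition 2.2.1.9]{HA}. Hence $\KK$ is presentably symmetric monoidal and $j$ is symmetric monoidal.

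The cone extension gives $j(\Omega B)\simeq\Omega j(B)$. Comparing cone extensions shows that $j$ inverts $(\Omega D)\hot B\to\Omega(D\hot B)$. By (S) and (C), $j$ is stable with respect to the compact operators and the Schatten ideals. For a local Banach algebra we put $j(A)=\colim_ij(A_i)$. We often omit $j$ inside $\map$ and $[-,-]$, and we write $\KK_*(A,B)=\pi_*\map(A,B)$.

\subsection{Corepresentability of $K$-theory}
The next proof follows the method used in \cite{BEL,DM}.

\begin{proposition}\label{prop:unit}
The unit of $\KK$ is compact, and $\KK_*(\C,B)\cong K_*(B)$ naturally in the Banach algebra $B$.
\end{proposition}

\begin{proof}
Let $W$ be the class of homomorphisms inverted by $j$. A semi-split surjection lies in $W$ if and only if $j$ kills its kernel, so such maps are stable under pullback. With the semi-split surjections as fibrations and $C([0,1],B)$ as path objects, $(\Ban,W)$ is therefore a category of fibrant objects. By \cite[Proposition 7.5.6]{Cis}, the $\infty$-category $\kk=\Ban[W^{-1}]$ has finite limits, pullbacks along fibrations remain pullbacks in it, and every homology theory induces a left exact functor on it. Its loop functor is induced by $\Omega$.

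On separable $C^*$-algebras, $j$ is homotopy invariant, stable and split exact. By Higson's theorem \cite{Hig}, it then factors through Kasparov's category on the level of homotopy categories. So $j$ kills the reduced Toeplitz algebra $\mathcal T_0$, and hence every $\mathcal T_0\hot B$. The semi-split extension $\mathcal K\hot B\to\mathcal T_0\hot B\to(\Omega\C)\hot B$ now gives a natural equivalence $\Omega^2B\simeq B$ in $\kk$. Thus $\kk$ is stable.

Topological $K$-theory is a homology theory, so $K_0$ descends to $\kk$. An idempotent in $M_n(B^+)$ is a homomorphism out of $\C$. By (H), (S) and (E), this defines a natural map $\alpha\colon K_0(B)\to[\C,B]_{\kk}$ with $\alpha[1]=\mathrm{id}_\C$. Naturality for homomorphisms implies naturality on the homotopy category of $\kk$. Put $\beta(\xi)=\xi_*[1]$. Then $\beta\alpha=\mathrm{id}$ by construction, and $\alpha\beta=\mathrm{id}$ by the Yoneda lemma.

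Comparing universal properties gives $\KK\simeq\mathrm{Ind}(\kk)/\mathcal L$, where $\mathcal L$ is the localising subcategory generated by the cofibres of the maps in (C). The functor $\map(\C,-)$ on $\mathrm{Ind}(\kk)$ preserves colimits. It kills $\mathcal L$ because $K$-theory satisfies (C). So it is unchanged by passing to the quotient.
\end{proof}

We write $\K=\map(\C,-)$ from now on.

\subsection{Quasi-homomorphisms}
Let $I$ be a closed ideal in $E$, and let $\alpha,\beta\colon X\to E$ be homomorphisms that agree modulo $I$. They give two sections of the split extension
\[
I\to\{(a,e)\in X\oplus E: e-\beta(a)\in I\}\to X .
\]
The difference of their classes is an element $[\alpha,\beta]\in[X,I]$, as in \cite{Cun}. It is natural in $(E,I)$, homotopy invariant and compatible with tensor products. If $\alpha=\beta+\gamma$ for a homomorphism $\gamma\colon X\to I$ orthogonal to $\beta$, then $[\alpha,\beta]=j(\gamma)$.

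Given a semi-split extension $I\to E\xrightarrow{q}Q$, put
\[
Z_q=\{\gamma\in C([0,1],E):\gamma(0)=0,\ \gamma(1)\in I\}.
\]
The map $Z_q\to\Omega Q$ is a semi-split surjection with contractible kernel. Its inverse in $\KK$, followed by evaluation at $1$, is the \emph{boundary map} $\partial\colon j(\Omega Q)\to j(I)$. It is natural in the extension.

\begin{lemma}\label{lem:loop}
Let $\alpha_\bullet$ be a homotopy of homomorphisms $X\to E$ with $q\alpha_0=q\alpha_1$. Regard $\alpha_0$ as a constant homotopy. Then $[q\alpha_\bullet,q\alpha_0]\in[X,\Omega Q]$ satisfies $\partial[q\alpha_\bullet,q\alpha_0]=[\alpha_1,\alpha_0]$.
\end{lemma}

\begin{proof}
The homomorphisms $\alpha_\bullet,\alpha_0\colon X\to C([0,1],E)$ agree modulo the ideal $Z_q$. The two classes are the images of $[\alpha_\bullet,\alpha_0]\in[X,Z_q]$.
\end{proof}

\section{Soft algebras and Paschke duality}

\subsection{Soft algebras}
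Free algebras are taken without unit. A \emph{presentation} is a finite subset $S$ of a free algebra that contains a non-zero multiple of each variable occurring in it. It generates the free algebra $F_S$ on these variables. The \emph{soft algebra} $X_S$ is the Hausdorff completion of $F_S$ for the seminorm
\[
\|\xi\|=\inf\Bigl\{\sum|c_w|:\ \xi=\sum c_ww\Bigr\},
\]
where $w$ runs through the non-empty words in $S$. This is the largest submultiplicative seminorm that is at most $1$ on $S$.

Let $A$ be a Banach algebra, and let $\pi\colon F\to A$ be a homomorphism with dense image from a free algebra. Let $Q(A,\pi)$ be the set of presentations $S\subseteq F$ with $\|\pi(s)\|<1$ for all $s\in S$, directed by inclusion. If $S$ belongs to it, then so does $S/\theta$ for some $\theta<1$.

\begin{lemma}\label{lem:soft}
The completed colimit of the $X_S$, for $S\in Q(A,\pi)$, is $A$. If $F$ has countably many variables, then the same holds for any increasing sequence in $Q(A,\pi)$ whose union contains all polynomials $\xi$ over $\mathbb Q(i)$ with $\|\pi(\xi)\|<1$.
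\end{lemma}

\begin{proof}
The maps $X_S\to A$ are contractive. If $\|\pi(\xi)\|<r$, then $\xi/r$ belongs to some $S$. So the limit seminorm on $F$ is $\|\pi(-)\|$. In the second case this argument applies to rational $\xi$ and $r$, which suffices by continuity on finite-dimensional subspaces.
\end{proof}

\subsection{Operators with coefficients}
Let $N$ be a separable Banach space, $\cB$ its algebra of bounded operators, and $\cA\subseteq\cB$ the ideal of approximable operators. Let $B$ be a Banach algebra. An element $z=\sum T_k\otimes b_k$ of $\cB\otimes B$ acts by $z\xi=\sum T_k\xi\otimes b_k$. Put
\[
\|z\|=\inf_V\|z\|_V,\qquad\|z\|_V=\sup_{\|\xi\|\le1}\|z\xi\|_{N\hot V},
\]
where $V$ runs through the finite-dimensional subspaces of $B$ with $z\in\cB\otimes V$. This norm lies between the injective and projective tensor norms. It is functorial for bounded \emph{linear} maps of $B$, and $\cB$ acts contractively on both sides. It is also submultiplicative. Indeed, if $z'\xi=\sum\xi_k\otimes b_k$ in $N\otimes V'$, then $zz'\xi=\sum(z\xi_k)b_k$, so that $\|zz'\|_{VV'}\le\|z\|_V\|z'\|_{V'}$.

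For a closed subalgebra $C\subseteq\cB$, let $C\ang B$ be the completion of $C\otimes B$. There is a natural homomorphism $C\hot B\to C\ang B$, and $C\ang\C=C$.

\begin{lemma}\label{lem:coeff}
\hfill
\begin{enumerate}
\item The functor $B\mapsto C\ang B$ preserves completed colimits, and $B\mapsto j(C\ang B)$ is a homology theory.
\item If $p\in\cB$ is a projection of rank one, then $j$ inverts the homomorphism $B\to\cA\ang B$, $b\mapsto p\otimes b$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C\ang-$ is an additive functor on Banach spaces, it preserves semi-split extensions and matrix algebras. A homotopy $h_t$ induces uniformly bounded homomorphisms that are continuous in $t$ on the algebraic tensor product, and hence a homotopy.

Let $B$ be the completed colimit of $(B_\beta)$. The images of the $C\otimes B_\beta$ are dense in $C\ang B$. Take $z=\sum T_k\otimes b_k\in C\otimes B_\beta$, and denote images by a subscript $\gamma$ or $\infty$. Suppose that $\|z_\infty\|_V<r$, where $V$ contains the $b_{k,\infty}$, and let $\epsilon>0$. Approximate a basis of $V$ by elements from one $B_\gamma$, and then increase $\gamma$. Since the unit ball of $V$ is compact, this gives a linear map $\tau\colon V\to B_\gamma$ with $\|\tau\|\le1+\epsilon$ and $\|\tau(b_{k,\infty})-b_{k,\gamma}\|\le\epsilon$ for all $k$. Hence $\|z_\gamma\|\le(1+\epsilon)r+\epsilon\sum\|T_k\|$. So $\|z_\gamma\|\to\|z_\infty\|$, which proves (1).

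Every finite set of finite rank operators lies in a corner $e\cB e$, where $e$ is a finite rank projection with $ep=pe=p$. So $\cA\ang B$ is the closure of the directed union of the subalgebras $e\cB e\otimes B\cong M_n(B)$. In each of them, $b\mapsto p\otimes b$ is a corner embedding. Now (2) follows from (S) and (C).
\end{proof}

\subsection{The duality theorem}
Fix a presentation $S$ with variables $x_1,\dots,x_d$. Put $X=X_S$ and $N=X^+$. Let $\lambda\colon X^+\to\cB$ be left multiplication, and let $p$ be the projection onto $\C1$ along $X$. The \emph{Paschke dual} of $S$ is the unital Banach algebra
\[
D=D_S=\{T\in\cB:[T,\lambda(a)]\in\cA\text{ for all }a\in X\}.
\]
For $0<\theta<1$ put $N_\theta=X_{S/\theta}^+$, so that the elements of $S$ have norm at most $\theta$ in $N_\theta$. Define $\Delta\colon F_S^+\to F_S^+\otimes F_S^+$ on monomials by
\[
\Delta(m)=\sum_{m=m'm''}m'\otimes m'',
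\]
where empty factors are allowed.

\begin{lemma}\label{lem:delta}
The map $\Delta$ extends to a bounded map $N\to N\hot N_\theta$. For each $\phi\in N_\theta^*$, the operator $T_\phi=(1\otimes\phi)\Delta$ lies in $D$.
\end{lemma}

\begin{proof}
The map $\Delta'(a)=\Delta(a)-a\otimes1$ satisfies
\begin{equation}\label{eq:der}
\Delta'(ab)=(a\otimes1)\Delta'(b)+\Delta'(a)(1\otimes b),
\end{equation}
as one checks on monomials. For a word in $S$ we get
\[
\Delta'(s_1\cdots s_n)=\sum_{k=1}^n(s_1\cdots s_{k-1}\otimes1)\,\Delta'(s_k)\,(1\otimes s_{k+1}\cdots s_n).
\]
Its norm in $N\hot N_\theta$ is at most $(1-\theta)^{-1}\max_{s\in S}\|\Delta'(s)\|$. So $\Delta$ is bounded. For $a\in F_S$, equation \eqref{eq:der} gives
\[
[T_\phi,\lambda(a)]\xi=(1\otimes\phi)\bigl(\Delta'(a)(1\otimes\xi)\bigr).
\]
This operator has finite rank because $\Delta'(a)$ is a finite tensor. By density, $T_\phi\in D$.
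\end{proof}

The coefficient of $x_i$ is a bounded functional on $N_\theta$, since it vanishes on words of length at least two in $S$. Let $R_i\in D$ be the associated operator. It satisfies $R_i(1)=0$ and $R_i(mx_k)=\delta_{ik}m$ for monomials $m$. Hence
\begin{equation}\label{eq:heis}
[R_i,\lambda(x_k)]=\delta_{ik}\,p,\qquad R_ip=0,\qquad p\lambda(X)=0.
\end{equation}
For a bounded homomorphism $f\colon X\to Y$, put $y_i=f(x_i)$ and
\[
v_f=1-\sum_{i=1}^dR_i\otimes y_i\in D\otimes Y^+ .
\]
By Lemma \ref{lem:coeff}, the functor $B\mapsto j(\Omega D\ang B)$ extends to a colimit-preserving functor $H\colon\KK\to\KK$.

\begin{theorem}\label{thm:paschke}
Let $f\colon X\to Y$ be a bounded homomorphism.
\begin{enumerate}
\item If $v_f$ is invertible in $D\ang{Y^+}$, then the natural transformation $f^*$ factors as
\[
\map(Y,-)\to\K\circ H\to\map(X,-).
\]
In particular, $j(f)$ is a compact morphism.
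\item If $v_f$ is invertible in $D\hot Y^+$, then $j(f)$ is trace-class.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct an evaluation map. Define
\[
\sigma\colon X^+\hot D\ang B\to\cB\ang B,\qquad\sigma(a\otimes z)=\lambda(a)z .
\]
This map is bounded, and it is multiplicative modulo the closed ideal $\cA\ang B$ by the definition of $D$. So
\[
\cE(B)=\bigl\{(T,u)\in\cB\ang B\oplus(X^+\hot D\ang B):T-\sigma(u)\in\cA\ang B\bigr\}
\]
fits into a semi-split extension $\cA\ang B\to\cE(B)\xrightarrow{q}X^+\hot D\ang B$, natural in $B$. Its boundary map and Lemma \ref{lem:coeff}(2) give natural morphisms
\[
\Theta_B\colon j(X)\otimes j(\Omega D\ang B)\to j\bigl(\Omega(X^+\hot D\ang B)\bigr)\xrightarrow{\partial}j(\cA\ang B)\simeq j(B).
\]
By the universal property, they extend to a natural transformation $\Theta\colon j(X)\otimes H\to\mathrm{id}$ on all of $\KK$.

Now suppose that $v=v_f$ is invertible in $D\ang{Y^+}$. Choose a path $g_t$ in $\mathrm{GL}_2(D\ang{Y^+})$ from $1$ to $\diag(v^{-1},v)$. Then $e_t=g_t\diag(1,0)g_t^{-1}$ is a loop of idempotents. It defines a class
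\[
\delta=[e_\bullet,e_0]\in[\C,\Omega D\ang{Y^+}].
\]
Let $\iota\colon Y\to Y^+$ be the inclusion. We claim that
\begin{equation}\label{eq:claim}
\Theta_{Y^+}\circ(1_X\otimes\delta)=j(\iota f).
\end{equation}

There are homomorphisms $\ell\colon X\to\cE(Y^+)$ and $D\ang{Y^+}\to\cE(Y^+)$, given by $\ell(a)=(\lambda(a),a\otimes1)$ and $z\mapsto(z,1\otimes z)$. The second is unital. Using them, put
\[
\alpha_t(a)=g_t\diag(\ell(a),0)g_t^{-1}\in M_2(\cE(Y^+)).
\]
Then $q\alpha_t(a)=a\otimes e_t$. By Lemma \ref{lem:loop}, the left side of \eqref{eq:claim} is $[\alpha_1,\alpha_0]$. Projecting to $\cB\ang{Y^+}$ identifies this class with
\[
[\lambda',\lambda]\in[X,\cA\ang{Y^+}],\qquad\lambda'(a)=v^{-1}\lambda(a)v .
\]

By \eqref{eq:heis}, we have $\lambda(x_k)v=v\lambda(x_k)+p\otimes y_k$ and $v(p\otimes y_k)=p\otimes y_k$. Therefore
\[
\lambda'(x_k)=\lambda(x_k)+p\otimes y_k .
\]
Write $p^\perp=1-p$. The elements $T$ with $pTp^\perp=0$ form a closed subalgebra, on which both diagonal compressions are multiplicative. This subalgebra contains all $\lambda(x_k)$ and $\lambda'(x_k)$. Comparing on generators, we obtain for all $a\in X$
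\[
p\lambda(a)p=0,\qquad p\lambda'(a)p=p\otimes f(a),\qquad p^\perp\lambda'(a)p^\perp=p^\perp\lambda(a)p^\perp .
\]
Multiplying the off-diagonal corners of $\lambda$ and $\lambda'$ by $t\in[0,1]$ gives homotopies of homomorphisms that agree modulo $\cA\ang{Y^+}$. At $t=0$, the two homomorphisms differ by the orthogonal summand $p\otimes f$. So $[\lambda',\lambda]=j(p\otimes f)$, which proves \eqref{eq:claim}.

For (1), the class $\delta$ gives a natural transformation $\map(Y^+,-)\to\K\circ H$, and $\Theta$ gives one $\K\circ H\to\map(X,-)$. By \eqref{eq:claim} and the Yoneda lemma, their composite is $(\iota f)^*$. Since $j(\iota)$ has a retraction by (E), the transformation $f^*$ factors through $\K\circ H$ as well. This functor preserves colimits by Proposition \ref{prop:unit}, so $j(f)$ is compact.

For (2), choose $g_t$ over $D\hot Y^+$. Then $\delta$ lifts to a class
\[
\delta'\in[\C,\Omega(D\hot Y^+)]\cong[\C,(\Omega D)\hot Y^+].
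\]
The canonical homomorphism $\cE(\C)\hot B\to\cE(B)$ is a morphism of semi-split extensions. It shows that the restriction of $\Theta_B$ along $(\Omega D)\hot B\to\Omega D\ang B$ is $\Theta_\C\otimes1_B$. So \eqref{eq:claim} reads $j(\iota f)=(\Theta_\C\otimes1)(1\otimes\delta')$. Thus $j(\iota f)$ is trace-class, and so is $j(f)$.
\end{proof}

It remains to find conditions under which $v_f$ is invertible.

\begin{proposition}\label{prop:inv}
Let $0<\theta<1$, and let $f\colon X_{S/\theta}\to Y$ be a bounded homomorphism.
\begin{enumerate}
\item If $f$ is approximable, then $v_f$ is invertible in $D\ang{Y^+}$.
\item If $n\,a_n(f)\to0$, then $v_f$ is invertible in $D\hot Y^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite rank map $E=\sum\phi_k\otimes b_k\colon N_\theta\to Y^+$, put
\[
W(E)=\sum T_{\phi_k}\otimes b_k\in D\otimes Y^+ .
\]
It acts on $N$ as $(1\otimes E)\Delta$. Taking $V$ to be the range of $E$ gives the first of the bounds
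\begin{equation}\label{eq:bounds}
\|W(E)\|_{D\ang{Y^+}}\le\|\Delta\|\,\|E\|,\qquad
\|W(E)\|_{D\hot Y^+}\le\operatorname{rank}(E)\,\|\Delta\|\,\|E\| .
\end{equation}
The second follows by expanding $E$ in an Auerbach basis of its range.

Choose a map $X_{S/\theta}\to Y$ of rank at most $n$ within $\epsilon$ of $f$. Extend it to $P\colon N_\theta\to Y^+$ by $P(1)=1$, and put
\[
E_i(b)=P(x_ib)-y_iP(b),\qquad E_i'(b)=P(bx_i)-P(b)y_i .
\]
These maps have rank at most $2n+2$. Since $f$ is multiplicative, their norms are at most $(\|x_i\|+\|y_i\|)\epsilon$. We claim that
\[
v_fW(P)-1=\sum_iR_iW(E_i),\qquad W(P)v_f-1=\sum_iW(E_i')R_i .
\]
An element of the algebraic tensor product is determined by its action on monomials $m$. In $W(P)m=\sum m'\otimes P(m'')$, the term with $m''=1$ is $m\otimes1$. Sorting the other terms by the first letter of $m''$ gives
\[
W(P)m-m\otimes1=\sum_i\sum_{m=m'm''}R_im'\otimes P(x_im''),
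\]
and sorting them by its last letter gives
\[
W(P)m-m\otimes1=\sum_i\sum_{R_im=m'm''}m'\otimes P(m''x_i),
\]
where the inner sum is empty if $R_im=0$. The two identities follow.

By \eqref{eq:bounds}, both $v_fW(P)$ and $W(P)v_f$ are within $O(\epsilon)$ of $1$ in $D\ang{Y^+}$, and within $O(n\epsilon)$ of $1$ in $D\hot Y^+$. The constants do not depend on $P$. Under the respective hypotheses these errors can be made smaller than $1$. Then $v_f$ has a left and a right inverse.
\end{proof}

\section{Dualisability}

For a Banach algebra $A$, the $A$-valued polynomials vanishing at $0$ and $1$ are dense in $\Omega A$. Fix a homomorphism $\pi\colon F\to\Omega A$ with dense image, from a free algebra, that takes its values in these polynomials.

\begin{lemma}\label{lem:susp}
For every $S\in Q(\Omega A,\pi)$, the homomorphism $X_S\to\Omega A$ is approximable.
\end{lemma}

\begin{proof}
Choose a bounded convex open neighbourhood $U\subseteq\C$ of $[0,1]$ on which the polynomials $\pi(s)$, $s\in S$, have norm at most $1$. Then $\pi$ extends to a contractive homomorphism from $X_S$ to the bounded holomorphic functions $U\to A$. Let $\varphi$ be a conformal map from $U$ onto the unit disc with $\varphi(0)=0$, and put $\rho=\max_{[0,1]}|\varphi|<1$. For $\xi\in X_S$, expand
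\[
\pi(\xi)=\sum_{n\ge1}h_n(\xi)\,\varphi^n .
\]
By the Cauchy estimates, the maps $h_n\colon X_S\to A$ are linear contractions.

Let $V_n\subseteq A$ be the finite-dimensional span of all products of at most $n$ coefficients of the polynomials $\pi(s)$. If $w$ is a word of length $l$ in $S$, then $\pi(w)$ takes its values in $V_l$ and vanishes to order at least $l$ at $0$. So $h_n(w)=0$ if $l>n$, and $h_n(w)\in V_n$ otherwise. Hence $h_n$ has finite rank.

The partial sums $\sum_{n\le k}h_n\varphi^n$ are therefore finite rank maps $X_S\to C([0,1],A)$ within $\rho^{k+1}/(1-\rho)$ of $\pi$. Finally, compose them with the bounded linear projection onto $\Omega A$ that subtracts the affine function with the same endpoint values.
\end{proof}

\begin{theorem}\label{thm:dual}
The $\infty$-category $\KK$ is dualisable.
\end{theorem}

\begin{proof}
Let $S\in Q=Q(\Omega A,\pi)$, and choose $\theta<1$ with $S/\theta\in Q$. By Lemma \ref{lem:susp} and Proposition \ref{prop:inv}(1), the element $1-\sum R_i\otimes\pi(x_i)$ is invertible in $D_S\ang{(\Omega A)^+}$. By Lemmas \ref{lem:soft} and \ref{lem:coeff}, this algebra is the completed colimit of the algebras $D_S\ang{X_{S'}^+}$ for $S\subseteq S'\in Q$. So $1-\sum R_i\otimes x_i$ is invertible in $D_S\ang{X_{S'}^+}$ for some $S'$. By Theorem \ref{thm:paschke}(1), the morphism $j(X_S)\to j(X_{S'})$ is compact.

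By (C), we have $j(\Omega A)\simeq\colim_{S\in Q}j(X_S)$. By Lemma \ref{lem:seq}, this is a filtered colimit of sequential colimits of compact morphisms. The same then holds for all its shifts. As $A$ varies, these objects generate $\KK$ under colimits.
\end{proof}

\begin{corollary}\label{cor:milnor}
Let $A$ be a separable Banach algebra. There are presentations $S_n$ such that, with $D_n=D_{S_n}$,
\[
\map(A,B)\simeq\varprojlim_n\K(D_n\ang B)
\]
naturally in the Banach algebra $B$. In particular, the sequences of Theorem \ref{main2} are exact.
\end{corollary}

\begin{proof}
Take $F$ with countably many variables. By the preceding proof, we can choose a sequence $(S_n)$ as in Lemma \ref{lem:soft} such that each map $X_{S_n}\to X_{S_{n+1}}$ satisfies the hypothesis of Theorem \ref{thm:paschke}(1). We obtain a tower
\[
\cdots\to\map(X_{S_{n+1}},B)\to\K(\Omega D_n\ang B)\to\map(X_{S_n},B)\to\cdots ,
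\]
whose limit is $\map(\Omega A,B)$. So $\map(A,B)\simeq\varprojlim\Omega^2\K(D_n\ang B)$. Now use Bott periodicity and the Milnor sequence.
\end{proof}

\section{Nuclear algebras are nuclear objects}

\begin{definition}
A local Banach algebra $A=\bigcup A_i$ has \emph{nuclear growth} if it has a subalgebra $A^\circ$ with the following properties.
\begin{enumerate}
\item Each $A^\circ\cap A_i$ is dense in $A_i$.
\item If $T\subseteq A^\circ$ is a finite subset of the open unit ball of some $A_i$, then the semigroup generated by $T$ has widths $d_n=O(n^{-3})$ in some $A_m$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:growth}
\hfill
\begin{enumerate}
\item A nuclear local Banach algebra has nuclear growth, with $A^\circ=A$. Indeed, a composite of sufficiently many nuclear operators has $a_n=O(n^{-3})$; see \cite[Chapter 8]{Pie}. Examples are $C_c^\infty(M)$, smooth noncommutative tori and the smooth compact operators.
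\item Let $A$ be a Banach algebra with a dense subalgebra $A^\circ$ of \emph{subexponential growth}. This means that, for each finite $T\subseteq A^\circ$, the words of length at most $L$ in $T$ span a space of dimension $e^{o(L)}$. If $T$ lies in the open unit ball, then the longer words have exponentially small norm. So the widths decay faster than any power, and $A$ has nuclear growth. This covers all commutative Banach algebras, all AF algebras, and $\ell^1(G)$ and $C^*(G)$ for groups of subexponential growth.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:nuc}
If $A$ has nuclear growth, then $j(A)$ is a directed colimit of objects $j(X_S)$, each of which has a trace-class transition map to a later one. In particular, $j(A)$ is nuclear.
\end{theorem}

\begin{proof}
Let $F$ be the free algebra on the set $A^\circ$, with its canonical map $\pi$ to $A$. Let $F_i\subseteq F$ be the free algebra on $A^\circ\cap A_i$, and put $Q_i=Q(A_i,\pi|_{F_i})$. On $P=\bigcup_iQ_i$, write $S\le S'$ if $F_S\subseteq F_{S'}$ and the inclusion extends to a bounded homomorphism $X_S\to X_{S'}$. Then $S\mapsto X_S$ is a functor on the preorder $P$. Let $P_i$ be the set of elements of $P$ that are dominated by an element of $Q_i$. It is directed, and $Q_i$ is cofinal in it.

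We check that $P_i\subseteq P_m$ whenever $A_i\subseteq A_m$. Let $S\in Q_i$. The inclusion $A_i\to A_m$ is bounded, so for large $L$ all words of length $L$ in $S$ have norm less than $1$ in $A_m$. Then $S'=S^L\cup\epsilon S$ lies in $Q_m$ for small $\epsilon>0$. Every word in $S$ has norm at most $\epsilon^{-L}$ in $X_{S'}$, so $S\le S'$. Thus $P$ is directed, and Lemma \ref{lem:soft} gives
\[
\colim_{S\in P}j(X_S)\simeq\colim_i\colim_{S\in P_i}j(X_S)\simeq\colim_ij(A_i)=j(A).
\]

Now let $S\in Q_i$, and choose $\theta<1$ with $S/\theta\in Q_i$. The unit ball of $X_{S/\theta}$ lies in the closed absolutely convex hull of the words in $S/\theta$. By nuclear growth and \eqref{eq:width}, the map $X_{S/\theta}\to A_m$ has $a_n=O(n^{-2})$ for some $m$. By Proposition \ref{prop:inv}(2), the element $1-\sum R_k\otimes\pi(x_k)$ is invertible in $D_S\hot A_m^+$. This algebra is the completed colimit of the algebras $D_S\hot X_{S'}^+$ for $S\le S'\in Q_m$. So $1-\sum R_k\otimes x_k$ is invertible in one of them. By Theorem \ref{thm:paschke}(2), the morphism $j(X_S)\to j(X_{S'})$ is trace-class. The last assertion follows from Lemma \ref{lem:seq}.
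\end{proof}

\section{Applications}\label{sec:app}

\subsection{$K$-theory with coefficients}

\begin{corollary}\label{cor:detect}
A morphism between nuclear objects of $\KK$ is an equivalence if and only if it induces an equivalence on $\K(j(D)\otimes-)$ for every Banach algebra $D$.
\end{corollary}

\begin{proof}
Suppose that the condition holds, and let $W$ be the cofibre, which is nuclear. Since $\K$ preserves colimits, $\K(Z\otimes W)=0$ for all objects $Z$. If $X\to Y$ is trace-class, then $\map(Y,W)\to\map(X,W)$ factors through some $\K(Z\otimes W)$, and so it is zero. Hence $\map(-,W)$ vanishes on sequential colimits of trace-class morphisms, and therefore on all nuclear objects. In particular, $\map(W,W)=0$. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:rep}
For every homology theory $\Phi$ with values in spectra, there are an object $Z_\Phi$ of $\KK$ and a natural transformation $\K(-\otimes Z_\Phi)\to\Phi$ that is an equivalence on all nuclear objects.
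\end{corollary}

\begin{proof}
Regard $\Phi$ as a colimit-preserving functor on $\KK$. The functor $Z\mapsto\K(-\otimes Z)$, with values in such functors, preserves colimits. So it has a right adjoint $\Phi\mapsto Z_\Phi$. Let $c$ be the counit.

Let $f=(\varepsilon\otimes1)(1\otimes\delta)\colon X\to Y$ be trace-class, with auxiliary object $Z$. For $x\in\pi_0\Phi(X)$, let $\eta_x$ be the composite
\[
\K(-\otimes Z)\xrightarrow{\ \varepsilon\ }\map(X,-)\xrightarrow{\ x\ }\Phi .
\]
It sends $\delta$ to $f_*x$, and it factors through $c$ by adjunction. So $f_*x$ lies in the image of $c$.

Next let $z\in\pi_0\K(X\otimes Z_\Phi)$, and let $g\colon Z\to Z_\Phi$ be the contraction of $z$ with $\varepsilon$. Then $g$ is adjoint to $\eta_{c(z)}$, and $g_*\delta=f_*z$. So $c(z)=0$ implies $g=0$, and hence $f_*z=0$.

The same holds in all degrees. Thus $c$ is an equivalence on sequential colimits of trace-class morphisms, and hence on all nuclear objects.
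\end{proof}

\subsection{The bootstrap class}
The \emph{bootstrap class} is the localising subcategory of $\KK$ generated by $\C$. The unit is compact, so $\K$ identifies this class with the modules over $\K(\C)$, a ring spectrum with homotopy groups $K_*(\C)$. For $X$ in this class, we have the Universal Coefficient Theorem
\[
\map(X,Z)\simeq\map_{\K(\C)}(\K(X),\K(Z)).
\]

\begin{corollary}
Let $A$ have nuclear growth. Then $j(A)$ lies in the bootstrap class if and only if the K\"unneth map
\[
\K(jA)\otimes_{\K(\C)}\K(jD)\to\K(jA\otimes jD)
\]
is an equivalence for every Banach algebra $D$.
\end{corollary}

\begin{proof}
The object $j(A)$ lies in the bootstrap class if and only if the counit $\K(jA)\otimes_{\K(\C)}\mathbf 1\to j(A)$ is an equivalence. The source is nuclear because $\mathbf 1$ is, and the target is nuclear by Theorem \ref{thm:nuc}. Applying $\K(-\otimes jD)$ gives the K\"unneth map. Now use Corollary \ref{cor:detect}.
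\end{proof}

For commutative algebras we use the following theorem of Davie \cite{Dav}; see also \cite{Rae}. Let $A$ be a unital commutative Banach algebra with spectrum $\widehat A$, and let $D$ be a unital Banach algebra. Then the Gelfand transform $A\hot D\to C(\widehat A,D)$ induces a bijection on the components of the groups of invertible elements.

\begin{corollary}
For every commutative Banach algebra $A$, the Gelfand transform $A\to C_0(\widehat A)$ is an equivalence in $\KK$. Every commutative local Banach algebra lies in the bootstrap class.
\end{corollary}

\begin{proof}
By split exactness, we may assume that $A$ is unital. Passing to matrices, unitalisations and suspensions of $D$ in Davie's theorem gives $K_*(A\hot D)\cong K_*(C(\widehat A,D))$ for all Banach algebras $D$. The same applies to $C(\widehat A)$ in place of $A$. So $A\to C(\widehat A)$ is an isomorphism on $K$-theory with all coefficients. Both algebras have nuclear growth by Example \ref{ex:growth}(2), so Theorem \ref{thm:nuc} and Corollary \ref{cor:detect} give the first claim.

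The algebra $C(\widehat A)$ is a completed colimit of algebras of functions on compact polyhedra. Each of these is built from suspensions of $\C$ by finitely many semi-split extensions. So $j(A)$ lies in the bootstrap class. The value of $j$ on a commutative local Banach algebra is a colimit of such objects.
\end{proof}

\end{document}
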